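# A short proof of the $1+\sqrt{n-1}$ lower bound for truthful scheduling, and of the Nisan–Ronen conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christodoulou, Koutsoupias and Kovács proved that no deterministic truthful mechanism for scheduling $n$ unrelated machines has approximation ratio below $1+\sqrt{n-1}$. We give a self-contained proof of about two pages that uses only weak monotonicity and the union bound. It needs no classification of mechanisms, no induction over stars and no analytic tools. With one more page, the same lemmas give the optimal bound $n$.

## 1. Introduction

An *instance* with $n\ge2$ machines and $m$ tasks is a matrix $T=(t_{ie})\in\mathbb R_{\ge0}^{n\times m}$, where $t_{ie}$ is the cost of task $e$ on machine $i$. A *schedule* gives each task to one machine. The *load* of a machine is the total cost of its tasks, and the *makespan* is the largest load. Let $\mathrm{OPT}(T)$ be the least possible makespan.

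A *rule* maps instances to schedules. It is *$\rho$-approximate* if its makespan is always at most $\rho\,\mathrm{OPT}(T)$. A deterministic *mechanism* is a rule together with payments to the machines. It is *truthful* if no machine can ever increase its payment minus its true load by misreporting its row.

**Theorem 1** ([3]). *For every $\rho<1+\sqrt{n-1}$ there is an $m$ such that no deterministic truthful mechanism for $n$ machines and $m$ tasks is $\rho$-approximate.*

**Theorem 2** ([4]). *The same holds for every $\rho<n$.*

### Previous results and proofs

Nisan and Ronen [11] showed that the VCG mechanism has ratio $n$, proved a lower bound of $2$, and conjectured Theorem 2. The lower bound was raised to $2.41$ [5], $2.61$ [9], $2.755$ [8] and $3$ [6]. Three routes to a bound that grows with $n$ are known.

* Christodoulou, Koutsoupias and Kovács [3] proved Theorem 1. They use the classification of truthful mechanisms for two machines and two tasks from [2], and treat each class separately inside an induction on "good sets" of tasks.
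* The same authors [4] proved Theorem 2. The core of that proof, the Box Theorem, is again an induction over stars that relies on the classification.
* In November 2026, Anastasiadis, Christodoulou, Koutsoupias, Kovács and Schecker [1], Wang, Xu and Zhang [12], and Li [10] proved the bound $(n+1)/2$ even for randomized mechanisms. This implies Theorem 1 for $n\ge5$. These proofs first construct a fractional or randomized mechanism as a limit or a fixed point. Then [1] and [12] apply Laplace transforms to differential identities between utilities, while [10] establishes an almost-everywhere locality theorem.

### What is new

The theorems are known, and our contribution is the proof. It quotes no earlier result. There are three steps.

1. By hiding the instance among random tasks, we may assume that a task with a zero-cost machine always goes to such a machine (Lemma 1). One fixed padding suffices, so the rule stays deterministic.
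2. For such a rule, a task shared by two machines can be erased in three moves, with almost no effect on another task shared by the same two machines (Lemma 2). This replaces both the classification and the Laplace transforms.
3. One application of monotonicity shows that raising a few of a machine's costs can take only a few other tasks away from it, provided it slightly lowers its costs for those tasks. A union bound then replaces the induction (Section 4).

Several ingredients come from earlier work. Multi-stars, dummy tasks and the random choice of a star are from [3]. Multi-cliques and the averaging that finds a root in Section 5 follow [4]. Padding with zero-cost tasks appears in [1, 12]. In particular, Lemma 1 is a finite, deterministic counterpart of the "unique zeros" property of [1], and that paper also goes on to separate parallel tasks and exploit their multiplicity. Lemma 2 is related to Dobzinski and Sundararajan's theorem [7] that two-machine mechanisms with bounded ratio are task independent.

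## 2. Monotonicity and padding

Let $T$ and $T'$ differ only in row $i$, and let $\chi_e,\chi'_e\in\{0,1\}$ indicate whether a truthful mechanism gives task $e$ to machine $i$ on $T$ and on $T'$. Machine $i$ gains nothing by reporting either row when the other is true. Adding these two inequalities cancels the payments and gives the standard *weak monotonicity* condition

$$\sum_e(\chi'_e-\chi_e)(t'_{ie}-t_{ie})\le0. \tag{1}$$

Call a rule *monotone* if it satisfies (1).

**Standing assumption.** For every number of tasks there is a monotone $\rho$-approximate rule on $n$ machines. Put $r=\rho-1\ge0$.

To prove Theorem 1 we must show $r^2\ge n-1$. To prove Theorem 2 we must show $r\ge n-1$.

Call a task, or its column, *free* if it costs $0$ on some machine. Adding or removing free tasks does not change OPT. A schedule *wastes* a free task if it gives that task to a machine where its cost is positive.

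**Lemma 1 (no waste).** *For every $m$ and every finite set $\Gamma\subset\mathbb R_{\ge0}$, there is a monotone $\rho$-approximate rule for $m$ tasks that wastes no task on any instance with entries in $\Gamma$.*

*Proof.* We may assume that $\Gamma$ contains $0$ and a positive number. Let $\mu$ be its least positive element, and let $F$ be the set of free columns in $\Gamma^n$.

For a large integer $L$, take a monotone $\rho$-approximate rule $A$ for $mL$ tasks, and divide these tasks into $m$ blocks of size $L$. Draw an instance $R$ whose $mL$ columns are independent and uniform in $F$. Independently, draw a uniform position $p_e$ in each block $e=1,\dots,m$.

Given an $m$-task instance $T$, form $\widehat T$ from $R$ by overwriting column $p_e$ with column $e$ of $T$, for every $e$. Define a rule $A'$ that gives $e$ to the machine that gets $p_e$ in $A(\widehat T)$. For every outcome of the random choices, $A'$ inherits (1) from $A$. It is also $\rho$-approximate, because $\mathrm{OPT}(\widehat T)=\mathrm{OPT}(T)$.

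Fix $T\in\Gamma^{n\times m}$ and a task $e$ whose column $c$ is free. Let $W$ be the event that $A'$ wastes $e$ on $T$. Let $T^*$ be $\widehat T$ with the original column of $R$ restored at position $p_e$. We bound the probability that $A$ wastes $p_e$ on $T^*$ from both sides.

* We have $\mathrm{OPT}(T^*)=\mathrm{OPT}(T)\le m\max\Gamma$, and each wasted task adds at least $\mu$ to some load. So $A$ wastes at most $K=n\rho m\max\Gamma/\mu$ tasks on $T^*$. Moreover, $T^*$ is determined by $R$ and the other positions, so it is independent of $p_e$. The probability is therefore at most $K/L$.
* The event that the original column at $p_e$ equals $c$ has probability $1/|F|$, and it implies $T^*=\widehat T$. It is independent of $W$, because $W$ depends only on the positions and on the columns that were not overwritten. The probability is therefore at least $\Pr[W]/|F|$.

Hence $\Pr[W]\le K|F|/L$. There are at most $m|\Gamma|^{nm}$ pairs $(T,e)$, and $K$ does not depend on $L$. For large $L$, the union bound gives an outcome in which none of the events $W$ occurs. ∎

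## 3. Graph instances

Let $N$ and $M$ be positive integers, to be chosen later, and put $\eta=1/(4N)$. We use the following $m=\binom n2N+n$ tasks.

* Each pair of machines $i,j$ has a set $C_{ij}=C_{ji}$ of $N$ *edges*, for which only $i$ and $j$ are eligible.
* Each machine has one *loop*, for which only that machine is eligible.

In a *graph instance*, the costs on eligible machines are multiples of $\eta$ in $[0,M]$, and all other costs equal $H=\rho mM+1$. We say that $e\in C_{ij}$ is *at $(x,y)$* if it costs $x$ on $i$ and $y$ on $j$. To *erase* an edge is to put it at $(0,0)$. Each loop costs $0$ on its own machine, except in the proof of Lemma 3.

Fix a rule given by Lemma 1 for this $m$ and for $\Gamma=\{0,\eta,2\eta,\dots,M\}\cup\{H\}$. From now on, "gets" refers to this rule. On graph instances it wastes no task. It also uses only eligible machines, because $\rho\,\mathrm{OPT}\le\rho mM<H$.

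**Lemma 2 (erasing).** *Suppose that in a graph instance, $i$ gets $e\in C_{ij}$ at $(x,y)$, where $x\ge1$ and $y\le M-1$. Then $i$ still gets $e$ if we put $e$ at $(x-1,y+1)$ and erase all other edges of $C_{ij}$.*

*Proof.* In a *move*, one of the machines $i,j$ lowers its cost for one edge $f\in C_{ij}\setminus\{e\}$ by some $d\ge0$. At the same time it shifts its cost for $e$ by $2\eta$: down if the mover is $i$, and up if the mover is $j$.

If $e$ passes from $i$ to $j$ in a move, it contributes $2\eta$ to the sum (1) for the mover. The only other term is that of $f$, which is $-d$ if the mover gains $f$ and is nonnegative otherwise. So **$i$ keeps $e$ unless the mover gains $f$ and $d\ge2\eta$.**

The following moves therefore erase $f$ while $i$ keeps $e$.

1. The machine that holds $f$ lowers its cost for $f$ to $0$. It cannot gain $f$, since it already has it.
2. The other machine, if its cost for $f$ exceeds $\eta$, lowers that cost to $\eta$. It cannot gain $f$, since this would waste $f$.
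3. That same machine lowers its cost for $f$ to $0$. Here $d\le\eta$.

Do this for each $f\in C_{ij}\setminus\{e\}$ in turn. Each machine has then shifted its cost for $e$ by less than $4\eta N=1$. Finally, each machine in turn completes its shift to exactly $1$, changing nothing else. By (1), $i$ keeps $e$. ∎

The next lemma is the usual dummy-task argument.

**Lemma 3 (loops).** *Suppose that in a graph instance, $i$ gets every edge of a set $S$, and $t_{ie}\ge1$ for all $e\in S$. Suppose also that some schedule gives $i$ load $0$ and has makespan at most $z$, for an integer $z\le M$. Then*

$$\sum_{e\in S}(t_{ie}-1)\le rz.$$

*Proof.* Let $i$ lower its cost for each edge of $S$ by $1$ and raise the cost of its loop to $z$. It gets its loop both before and after the change, so by (1) it keeps all of $S$. Its load is now at least $z+\sum_{e\in S}(t_{ie}-1)$. The given schedule still has makespan at most $z$, so this load is at most $\rho z$. ∎

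## 4. Proof of Theorem 1

Number the machines $0,\dots,n-1$ and call machine $0$ the *root*. Fix a positive integer $a$, and put

$$b=\lfloor r(a+3)\rfloor+4,\qquad N=n^2a,\qquad M=a+b.$$

For $j=1,\dots,n-1$, choose $e_j\in C_{0j}$ uniformly and independently. Let $T$ be the graph instance in which each $e_j$ is at $(a,b)$ and all other edges are erased. In this section the root's cost is always written first.

**Claim.** *For each $j$, the root fails to get $e_j$ in $T$ with probability less than $1/n$.*

*Proof.* Fix the edges $e_l$ for $l\ne j$. Define instances $U$ and $V$ by the table below, with all unlisted edges erased. Neither $U$ nor $V$ depends on the choice of $e_j$.

| instance | edges of $C_{0j}$ | each $e_l$ with $l\ne j$ |
|---|---|---|
| $U$ | all at $(a+2,\ b-1)$ | $(0,b)$ |
| $V$ | all at $(a+1,\ b-1)$ | $(a,b)$ |
| $T$ | $e_j$ at $(a,b)$, the rest erased | $(a,b)$ |

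*In $U$, the root gets all of $C_{0j}$.* Suppose instead that $j$ gets some $e\in C_{0j}$. By Lemma 2, $j$ still gets $e$ after we put $e$ at $(a+3,b-2)$ and erase the rest of $C_{0j}$. Now every task except $e$ is free. Giving $e$ to the root yields a schedule of makespan $a+3$ in which $j$ has load $0$. Lemma 3 gives $b-3\le r(a+3)$, contrary to the choice of $b$.

*In $V$, the root gets all but at most $(n-2)a$ edges of $C_{0j}$.* The instances $U$ and $V$ differ only in the root's row, so (1) applies. Each edge of $C_{0j}$ contributes $1$ to the sum if the root loses it, and $0$ otherwise. Each of the $n-2$ edges $e_l$ contributes at least $-a$. The bound follows.

*If the root gets $e_j$ in $V$, then it gets $e_j$ in $T$.* This is Lemma 2.

The failure probability is thus at most $(n-2)a/N<1/n$. ∎

By the union bound, for some choice of $e_1,\dots,e_{n-1}$ the root gets all of them in $T$. Giving each $e_j$ to $j$ instead yields a schedule of makespan $b$ in which the root has load $0$. By Lemma 3,

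$$(n-1)(a-1)\le rb\le r^2(a+3)+4r.$$

This holds for every positive integer $a$, so $r^2\ge n-1$. That is, $\rho\ge1+\sqrt{n-1}$, and Theorem 1 is proved. ∎

## 5. The optimal bound: proof of Theorem 2

This section is not needed for Theorem 1. We repeat the argument of Section 4, now averaging over the choice of the root. First we need a two-way form of Lemma 2.

**Lemma 4.** *Suppose that in a graph instance, $i$ gets $e\in C_{ij}$ at $(x,y)$, where $x\ge2$ and $y\le M-2$. Then $i$ gets $e$ in every graph instance that has $e$ at $(x-2,y+2)$ and agrees with the first instance outside $C_{ij}$.*

*Proof.* Suppose $j$ gets $e$ in the second instance. Apply Lemma 2 to $i$ in the first instance and to $j$ in the second. Both applications lead to the same instance, with $e$ at $(x-1,y+1)$ and the rest of $C_{ij}$ erased. Both machines would get $e$ there, which is impossible. ∎

Fix a positive integer $q$, write $[q]=\{1,\dots,q\}$, and put

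$$g=nq^2,\qquad N=2qg,\qquad M=q+4.$$

**A random background.** Independently for each pair $\{i,j\}$, split $C_{ij}$ uniformly at random into $2q$ labelled groups of size $g$, called $G_{ijz}$ and $G_{jiz}$ for $z\in[q]$. Let $B$ be the graph instance in which the edges of $G_{ijz}$ cost $0$ on $i$ and $z+4$ on $j$. Every task of $B$ is free.

**Thresholds.** For $e\in C_{ij}$ and $x,z\in[q]$, consider the *test instance* obtained from $B$ by putting $e$ at $(x,z)$ and erasing the rest of $C_{ij}$. Let $w_i(e,z)$ be the largest $x\in[q]$ for which $i$ gets $e$ in this test, or $0$ if there is none. Define $w_j(e,z)$ by exchanging the roles of $i$ and $j$.

In each of the $q^2$ tests, $e$ goes to $i$ or to $j$. Machine $i$ gets it in at most $\sum_z w_i(e,z)$ tests, and likewise for $j$. Hence

$$\sum_{z\in[q]}\bigl(w_i(e,z)+w_j(e,z)\bigr)\ge q^2.$$

These $2q$ numbers do not depend on how $C_{ij}$ was split. For $e\in G_{ijz}$, put $w_e=w_i(e,z)$. Given the other splits, $w_e$ is a uniformly random one of the $2q$ numbers. Therefore

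$$\mathbb E\,w_e\ge q/2\qquad\text{for every edge }e. \tag{2}$$

**Claim.** *For every outcome of the splits, every machine $i$ and every $z\in[q]$,*

$$\sum_{j\ne i}\frac1g\sum_{e\in G_{ijz}}(w_e-7)\le r(z+4). \tag{3}$$

*Proof.* Call an edge $e$ *heavy* if $w_e\ge6$. For each $j\ne i$, choose $e_j\in G_{ijz}$ uniformly and independently. Obtain $T$ from $B$ by raising $i$'s cost for each heavy $e_j$ to $w_{e_j}-5$. Let $S$ be the set of heavy edges $e_j$ that $i$ gets in $T$.

Giving each $e_j$ to $j$, and every other task to a zero-cost machine, yields makespan $z+4$ and gives $i$ load $0$. By Lemma 3,

$$\sum_{e\in S}(w_e-6)\le r(z+4). \tag{4}$$

Now fix $j$ and all the chosen edges other than $e_j$. We take the same three steps as in Section 4.

* Obtain $U$ from $B$ by putting every heavy $e\in G_{ijz}$ at $(w_e-2,z+2)$. Machine $i$ gets each such $e$ in its test at $(w_e,z)$. By Lemma 4, it gets all of them in $U$.
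* Obtain $V$ from $U$ by lowering $i$'s cost for each of these edges by $1$, and setting $i$'s costs outside $C_{ij}$ as in $T$. This raises at most $n-2$ costs, each by at most $q$. By (1), $i$ loses at most $nq$ heavy edges of $G_{ijz}$.
* Suppose $e_j$ is heavy and $i$ gets it in $V$, where it is at $(w_{e_j}-3,z+2)$. The instances $V$ and $T$ agree outside $C_{ij}$, so by Lemma 4, $i$ gets $e_j$ in $T$.

Since $V$ does not depend on $e_j$, the probability that $e_j$ is heavy but not in $S$ is at most $nq/g=1/q$. In that event, its contribution to the left side of (4) is $0\ge w_{e_j}-6-q$. Otherwise its contribution is at least $w_{e_j}-6$. Its expected contribution is therefore at least $\frac1g\sum_{e\in G_{ijz}}(w_e-7)$. Taking expectations in (4) gives (3). ∎

Finally, average (3) over the $nq$ pairs $(i,z)$ and take the expectation over the splits. Each of the $n(n-1)qg$ edges lies in exactly one group, so (2) gives

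$$(n-1)\Bigl(\frac q2-7\Bigr)\le r\,\frac{q+9}{2}.$$

This holds for every $q$, so $r\ge n-1$. That is, $\rho\ge n$, and Theorem 2 is proved. ∎

## 6. Remarks

**Zero costs.** As in [3], we allow zero costs, but the theorems do not depend on this convention. Suppose the mechanisms are defined, or are $\rho$-approximate, only on strictly positive instances. Run the $m$-task mechanism after adding $1/(\rho m)$ to every entry. This gives a monotone rule on nonnegative instances with makespan at most $\rho\,\mathrm{OPT}+1$. The extra $1$ enlarges $K$ and $H$ and adds $1$ to the bound in Lemma 3. After increasing $b$ by $1$, both proofs give the same conclusions.

**Number of tasks.** To come within $\varepsilon$ of either bound, we can take $a$ or $q$ polynomial in $n$ and $1/\varepsilon$. Lemma 1 then uses $2^{\mathrm{poly}(n,1/\varepsilon)}$ tasks. The proof in [3] also uses exponentially many tasks, though fewer than ours.

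## References

[1] G. Anastasiadis, G. Christodoulou, E. Koutsoupias, A. Kovács, C. Schecker. Tight bounds for fractional and randomized truthful scheduling. arXiv:2611.06642, 2026.

[2] G. Christodoulou, E. Koutsoupias, A. Kovács. On the Nisan-Ronen conjecture for submodular valuations. STOC 2020.

[3] G. Christodoulou, E. Koutsoupias, A. Kovács. On the Nisan-Ronen conjecture. FOCS 2021. arXiv:2011.14434.

[4] G. Christodoulou, E. Koutsoupias, A. Kovács. A proof of the Nisan-Ronen conjecture. STOC 2023, 672–685. arXiv:2301.11905.

[5] G. Christodoulou, E. Koutsoupias, A. Vidali. A lower bound for scheduling mechanisms. SODA 2007.

[6] S. Dobzinski, A. Shaulker. Improved lower bounds for truthful scheduling. arXiv:2007.04362, 2020.

[7] S. Dobzinski, M. Sundararajan. On characterizations of truthful mechanisms for combinatorial auctions and scheduling. EC 2008.

[8] Y. Giannakopoulos, A. Hammerl, D. Poças. A new lower bound for deterministic truthful scheduling. SAGT 2020. arXiv:2005.10054.

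[9] E. Koutsoupias, A. Vidali. A lower bound of $1+\varphi$ for truthful scheduling mechanisms. MFCS 2007.

[10] Y. Li. Sharp bounds for truthful-in-expectation scheduling. arXiv:2611.05134, 2026.

[11] N. Nisan, A. Ronen. Algorithmic mechanism design. *Games and Economic Behavior* 35 (2001), 166–196.

[12] W. Wang, C. Xu, Y. Zhang. Tight analysis of randomized truthful scheduling: an $(m+1)/2$ lower bound. arXiv:2611.05142, 2026.
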